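\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Pcal}{\mathscr{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rad}{\mathrm{rad}}

\begin{document}

\title{A simpler proof of Pasten's bound for the largest prime factor of $n^2+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pasten proved that $n^2+1$ has a prime factor of size $\gg(\log_2 n)^2/\log_3 n$, where $\log_k$ denotes the logarithm iterated $k$ times. The known proofs combine a bound from Shimura curves with Matveev's theorem on linear forms in many logarithms. We replace the whole transcendental input by the box principle and one determinant of binomial coefficients, whose non-vanishing is checked by looking at a leading coefficient. The bound from Shimura curves is the only deep result that we quote. The argument also gives Pasten's estimate for the radical of $n^2+1$, and his recent refinement with $\log_4 n$ in place of $\log_3 n$.
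\end{abstract}

\maketitle

\section{Introduction}

Given an integer $a>1$, write $\Pcal(a)$ for its largest prime factor and $\rad(a)$ for the product of its distinct prime factors. We denote by $\log_k$ the logarithm iterated $k$ times, and all implied constants are absolute. In the 1930s Mahler \cite{Mahler} and Chowla \cite{Chowla} showed that $\Pcal(n^2+1)\gg\log_2 n$. Linear forms in logarithms later gave an extra factor $\log_3 n/\log_4 n$; see \cite{StewartYu, Haristoy}. In 2023 Pasten \cite{Pasten} went much further:

\begin{theorem}[Pasten]\label{Thm1} For some constant $\kappa>0$ and all large $n$,
$$
\Pcal(n^2+1)\ge \kappa\cdot\frac{(\log_2 n)^2}{\log_3 n}.
$$
\end{theorem}

He deduced this from a bound for the radical:

\begin{theorem}[Pasten]\label{Thm2} For some constant $\kappa>0$ and all large $n$,
$$
\rad(n^2+1)\ge \exp\left(\kappa\cdot\frac{(\log_2 n)^2}{\log_3 n}\right).
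$$
\end{theorem}

The shortest treatment that we know is his recent note \cite{PastenImprovement}. It follows the same method and reaches a sharper statement, which contains both theorems and allows $\log_4 n$ in the denominator of the first:

\begin{theorem}[Pasten]\label{Thm3} For all large $n$,
$$
(\log_2 n)^2\ll \log\rad(n^2+1)\cdot\log_2\Pcal(n^2+1).
$$
\end{theorem}

The proofs in \cite{Pasten, PastenImprovement}, and the extension to other polynomials in \cite{CuevasPasten}, quote three results:
\begin{itemize}
\item[(a)] an approximation theorem for finitely generated multiplicative groups \cite[Theorem 4.2.1]{EvertseGyory}, which rests on Matveev's bound \cite{Matveev} for linear forms in an arbitrary number of logarithms and on the geometry of numbers;
\item[(b)] the Szpiro type bound of Murty and Pasten \cite{MurtyPasten};
\item[(c)] a bound for the product of the exponents in the discriminant of an elliptic curve, obtained from Shimura curves in \cite{PastenShimura}.
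\end{itemize}

We prove all three theorems quoting only (c). The appeal to (b) is avoided by a remark about the primes $2$ and $3$. The real simplification concerns (a): the theory behind it is replaced by Lemma \ref{LemmaDet}, which is proved from scratch in half a page, and by one use of the box principle. We do not remove or reprove (c). That result is six years older than Theorem \ref{Thm1}, and applied directly it yields only the bound of Mahler and Chowla. We also do not treat the results of \cite{Pasten} on the $ABC$ conjecture.

Here is the idea. Put $H=\log|n+i|$. The number $\xi=(n+i)/(n-i)$ is at distance $2e^{-H}$ from $1$, which is no contradiction because its denominator has size $e^H$. Suppose that the radical of $n^2+1$ is small and that few primes occur in $n^2+1$ to a high power. The box principle then gives a small real $\sigma>0$ and a number $\beta\in\Q(i)$ near $1$ whose factorization is nearly that of the formal power $\xi^\sigma$. The numbers $\beta^s\xi^{-\lfloor\sigma s\rfloor}$ differ from the geometric progression $\beta^s$ by about $e^{-H}$. But if we keep only those $s$ for which $\sigma s$ has fractional part at most $1/2$, they have a common denominator not much larger than $e^{H/2}$. A determinant shows that this cannot happen. So a small radical forces many large exponents, whereas (c) says that it allows only a few.

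Several of these ideas come from earlier work. The separation of large and small exponents, and the elliptic curve in Lemma \ref{LemmaProd}, are from \cite{Pasten}. Reducing many generators to two by Dirichlet's principle goes back to Bombieri \cite{Bombieri} and to Bilu and Bugeaud \cite{BiluBugeaud}. Lemma \ref{LemmaDet} is in substance a rudimentary estimate for two logarithms, by Laurent's method of interpolation determinants \cite{Laurent}. Closest to our argument is Pasten's note \cite{PastenABC} on the $ABC$ conjecture, which builds on work of Zhang \cite{Zhang} and also uses (c). From it we take the box principle applied to rounded multiples of the exponent vector, the use of a strip of lattice points, and the matrix with two blocks of binomial coefficients reduced by the binomial theorem. That note works with congruences and a growing number of auxiliary variables, and it needs a zero estimate in positive characteristic and the Erd\H{o}s--Tur\'an inequality. Our observation is that for $n^2+1$ a strip of width $1/2$ and polynomials in one variable are enough, so that both of these steps disappear.

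\section{Preliminaries}

\subsection{A bound coming from a determinant} The following lemma says that numbers which closely follow a geometric progression with ratio near $1$ must have a large common denominator.

\begin{lemma}[Denominator bound]\label{LemmaDet} Let $D$ and $L$ be positive integers, let $G>0$, and let $\beta\in\C$ satisfy $|\beta|=1$ and $0<|\beta-1|\le e^{-G}$. Let $\Sigma\subseteq\{0,1,\dots,L\}$, and let $d$ and $u_s$ $(s\in\Sigma)$ be non-zero complex numbers with $du_s\in\Z[i]$ for all $s\in\Sigma$. Assume that
\begin{itemize}
\item[(i)] for at least $3D$ integers $s$ we have $s,s+1\in\Sigma$ and $u_{s+1}=\beta u_s$;
\item[(ii)] $|u_s-\beta^s|\le e^{-DG}$ for all $s\in\Sigma$.
\end{itemize}
Then $DG\le\log|d|+5L$.
\end{lemma}

\begin{proof} By (i) we have $\#\Sigma>3D$ and $L\ge 3D$. Consider the matrix over $\Z[i]$ with rows indexed by $s\in\Sigma$ and with the $3D$ columns
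$$
A_\nu(s)=\binom{s}{\nu}\quad(0\le\nu<2D),\qquad B_\nu(s)=du_s\binom{s}{\nu}\quad(0\le\nu<D).
$$

These columns are linearly independent over $\C$. Otherwise there are polynomials $F,Q\in\C[X]$, not both zero, with $\deg F<2D$, $\deg Q<D$ and $F(s)=u_sQ(s)$ on $\Sigma$. Neither of them is zero, because $\#\Sigma>2D$ and $u_s\ne0$. The polynomial
$$
F(X+1)Q(X)-\beta F(X)Q(X+1)
$$
has degree less than $3D$ and vanishes at the $3D$ integers given by (i). But it is not zero, since its leading coefficient is $1-\beta$ times that of $FQ$. This is a contradiction.

Hence some $3D\times3D$ minor $\Theta$ is a non-zero Gaussian integer, and $|\Theta|\ge1$. To bound it from above, take $\nu<D$ and use the binomial theorem in the form
$$
\binom{s}{\nu}\beta^s=\beta^\nu\sum_{k\ge0}\binom{\nu+k}{\nu}\binom{s}{\nu+k}(\beta-1)^k .
$$
The terms with $k<D$ form a linear combination of the columns $A_0,\dots,A_{2D-1}$. The remaining terms have total absolute value at most $\binom{s}{\nu}2^{s-\nu}e^{-DG}\le4^Le^{-DG}$. By (ii), replacing $\beta^s$ by $u_s$ changes the left side by at most $2^Le^{-DG}$. So, after column operations which preserve $\Theta$, the entries of each $B_\nu$ have absolute value at most $2\cdot4^L|d|e^{-DG}$. Those of each $A_\nu$ are at most $2^L$. As $(3D)!\le L^{3D}$, we get
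$$
1\le|\Theta|\le L^{3D}\cdot2^{2DL}\cdot\left(2\cdot4^L|d|e^{-DG}\right)^D=\left(2L^3\,16^L|d|e^{-DG}\right)^D.
$$
The lemma follows, since $2L^3\le8^L$ and $128<e^5$.
\end{proof}

\subsection{A bound coming from Shimura curves} Write $\nu_p$ for the $p$-adic valuation. The result (c) of the introduction is the following.

\begin{theorem}[Corollary 16.3 in \cite{PastenShimura}]\label{ThmShimura} For each finite set of primes $S$ and each $\epsilon>0$ there is a number $\kappa_{S,\epsilon}$ with this property. If an elliptic curve over $\Q$ is semistable at all primes outside $S$, then its conductor $N$ and its minimal discriminant $\Delta$ satisfy
$$
\prod_{p\mid N,\ p\notin S}\nu_p(\Delta)\le\kappa_{S,\epsilon}\cdot N^{11/2+\epsilon}.
$$
\end{theorem}

\section{The largest prime factor of $n^2+1$}

Throughout this section $n$ is larger than a suitable absolute constant, and
$$
H=\log|n+i|,\qquad R=\rad(n^2+1),\qquad P=\Pcal(n^2+1).
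$$
Neither $3$ nor $4$ divides $n^2+1$. In particular $R\ge P\ge5$, so $\log_2P>2/5$. Let $m$ be the number of primes $p$ with $\nu_p(n^2+1)>H^{1/4}$. We bound $m$ first from above and then from below.

\begin{lemma}\label{LemmaProd} We have $m\log H\ll\log R$.
\end{lemma}

\begin{proof} The equation $y^2=x^3+3x+2n$ has $c_4=-144$ and discriminant $-1728(n^2+1)$. A prime $p\ge5$ does not divide $c_4$, so the equation is minimal at $p$, and the reduction is multiplicative if $p\mid n^2+1$ and good otherwise. The exponents of $2$ and $3$ in a conductor are at most $8$ and $5$ \cite[IV.10.4]{Silverman}, so $N\ll R$. The $m$ primes that we are counting are all at least $5$. Theorem \ref{ThmShimura} with $S=\{2,3\}$ and $\epsilon=1/2$ therefore gives $H^{m/4}\ll R^6$. Now take logarithms.
\end{proof}

\begin{lemma}\label{LemmaMany} If $\log R\le H^{1/4}$, then $m\gg(\log H)/\log_2P$.
\end{lemma}

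\begin{proof} Put
$$
G=300(m+1),\qquad K=\lceil\log P\rceil,\qquad M=\lceil2\pi e^G\rceil .
$$
It is enough to prove that $K^mM>H^{1/4}$. Indeed, $K\le e\log P$ and $M\le e^{G+2}$, so this inequality gives $m(\log_2P+301)>\frac14\log H-302$. Suppose then that $K^mM\le H^{1/4}$. In particular $G\le\log H$.

Factor $n+i$ in $\Z[i]$ as a unit times $\prod_j\gamma_j^{e_j}$, with pairwise non-associated primes $\gamma_j$ and $e_j\ge1$. No rational prime divides $n+i$. Hence the norms $p_j=|\gamma_j|^2$ are distinct rational primes, $e_j=\nu_{p_j}(n^2+1)$, and $\sum_je_j\log p_j=2H$. The set $I=\{j:e_j>H^{1/4}\}$ has $m$ elements. Let
$$
\xi_j=\frac{\gamma_j}{\bar\gamma_j},\qquad\xi=\frac{n+i}{n-i}.
$$
These numbers lie on the unit circle, $\xi$ is a unit times $\prod_j\xi_j^{e_j}$, and $|\xi-1|=2e^{-H}$.

\medskip
\emph{Step 1: An approximate root of $\xi$.} Write $\theta_j=e_jH^{-3/4}$, and let $\{x\}$ be the fractional part of $x$. Cut $[0,1)$ into $K$ equal intervals and the unit circle into $M$ equal arcs. For each integer $0\le t\le K^mM$, record the intervals containing the $m$ numbers $\{t\theta_j\}$ with $j\in I$, and the arc containing $\prod_{j\in I}\xi_j^{\lfloor t\theta_j\rfloor}$. Two integers $t<t'$ have the same record. Set $f_j=\lfloor t'\theta_j\rfloor-\lfloor t\theta_j\rfloor$ for $j\in I$ and $f_j=0$ for $j\notin I$, and define
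$$
\beta=\prod_j\xi_j^{f_j},\qquad\sigma=(t'-t)H^{-3/4},\qquad\delta_j=f_j-\sigma e_j .
$$
Then $|\beta-1|\le2\pi/M\le e^{-G}$ and $H^{-3/4}\le\sigma\le H^{-1/2}$. For $j\in I$ we have $|\delta_j|\le1/K\le1/\log P$, and for $j\notin I$ we have $|\delta_j|=\sigma e_j\le H^{-1/4}$. Since $\log R\le H^{1/4}$, it follows that
\begin{equation}\label{EqnDelta}
\sum_j|\delta_j|\log p_j\le m+1.
\end{equation}
If every $f_j$ were zero, this sum would equal $2\sigma H\ge2H^{1/4}$, which exceeds $m+1$ because $m+1\le G\le\log H$. So $f_j\ne0$ for some $j\in I$. The prime $p_j$ is odd, so $\gamma_j$ and $\bar\gamma_j$ are not associated, and $\beta$ has valuation $f_j$ at $\gamma_j$. Thus $\beta\ne1$.

\medskip
\emph{Step 2: A perturbed geometric progression.} Let $D=\lceil3H/(4G)\rceil$ and $L=12D$, so that
\begin{equation}\label{EqnD}
\tfrac34H\le DG\le\tfrac34H+\log H\qquad\text{and}\qquad L\le H.
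\end{equation}
Let $\Sigma$ be the set of integers $0\le s\le L$ with $\{\sigma s\}\le1/2$, and put
$$
u_s=\beta^s\xi^{-\lfloor\sigma s\rfloor}\qquad(s\in\Sigma).
$$
Condition (ii) of Lemma \ref{LemmaDet} holds, because \eqref{EqnD} gives
$$
|u_s-\beta^s|\le L|\xi-1|\le2He^{-H}\le e^{-DG}.
$$

For condition (i), call an integer $s\ge0$ good if $\{\sigma s\}\le1/2-\sigma$. If $s<L$ is good, then $s,s+1\in\Sigma$ and $u_{s+1}=\beta u_s$. Split the non-negative integers into runs on which $\lfloor\sigma s\rfloor$ is constant. A run has at most $1/\sigma+1$ terms, and its $k$-th term satisfies $\{\sigma s\}<k\sigma$. So each run begins with at least $1/(2\sigma)-2$ good terms, which is at least a quarter of its length since $\sigma\le1/9$. Hence at least $L/4=3D$ of the integers $0\le s<L$ are good.

\medskip
\emph{Step 3: The common denominator.} For $s\in\Sigma$ the number $u_s$ is a unit times $\prod_j\xi_j^{k_j}$, where
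$$
k_j=sf_j-\lfloor\sigma s\rfloor e_j=s\delta_j+\{\sigma s\}e_j .
$$
This integer lies between $-L|\delta_j|$ and $L|\delta_j|+e_j/2$. Therefore $du_s\in\Z[i]$ for all $s\in\Sigma$, where
$$
d=\prod_j\gamma_j^{\lfloor L|\delta_j|\rfloor}\,\bar\gamma_j^{\lfloor L|\delta_j|+e_j/2\rfloor}.
$$
By \eqref{EqnDelta},
$$
\log|d|\le\sum_j\left(L|\delta_j|+\frac{e_j}{4}\right)\log p_j\le L(m+1)+\frac H2 .
$$
Lemma \ref{LemmaDet} now gives
$$
DG\le\frac H2+L(m+1)+5L\le\frac H2+72D(m+1)\le\frac H2+\frac{DG}{4}.
$$
So $DG\le2H/3$, which contradicts \eqref{EqnD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}] We have $\log H\sim\log_2n$. If $\log R>H^{1/4}$ the claim is clear, as $\log_2P>2/5$. Otherwise Lemmas \ref{LemmaMany} and \ref{LemmaProd} give
$$
\frac{(\log H)^2}{\log_2P}\ll m\log H\ll\log R.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}] We may assume that $\log R\le(\log_2n)^2$. Then $\log_2P\le\log_2R\le2\log_3n$, and Theorem \ref{Thm3} gives $\log R\gg(\log_2n)^2/\log_3n$.
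\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}] Chebyshev's estimate gives $\log R\le\sum_{p\le P}\log p\ll P$, so the result follows from Theorem \ref{Thm2}. In fact, either $P>(\log_2n)^2$ or $\log_2P\ll\log_4n$, so Theorem \ref{Thm3} gives the stronger bound $P\gg(\log_2n)^2/\log_4n$.
\end{proof}

Note that Lemma \ref{LemmaMany} does not depend on Theorem \ref{ThmShimura}. Combined with the estimates $m\ll P/\log P$ and $\log R\ll P$, it gives a wholly elementary proof of $P\gg(\log_2n)(\log_3n)/\log_4n$, the best bound known before \cite{Pasten}.

\section{Acknowledgments}

Theorems \ref{Thm1}, \ref{Thm2} and \ref{Thm3} are due to Pasten, and only the proof is offered as new. We know Zhang's preprint \cite{Zhang} only through the account in \cite{PastenABC}, so some of the ideas credited above to the latter may originate in the former.

\end{document}
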